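# A short proof of the difference equations for semisymmetric polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the polynomials $R_\lambda(z_1,\dots,z_n;r)$ introduced by Knop [Kn1]. Here $\lambda$ is a partition with at most $n$ parts and $r$ is a parameter. With $\rho_i:=(n-i)r$ and $|\lambda|_{\rm odd}:=\lambda_1+\lambda_3+\cdots$, three conditions single out the line spanned by $R_\lambda$:

- It is *semisymmetric*, i.e., unchanged when two variables with indices of equal parity are exchanged.
- Its degree does not exceed $|\lambda|_{\rm odd}$.
- Each partition $\mu\ne\lambda$ with $|\mu|_{\rm odd}\le|\lambda|_{\rm odd}$ gives a zero $\rho+\mu$.

The main theorem of [Kn1], Theorem 4.5, says that the $R_\lambda$ are eigenfunctions of two difference operators $X(t)$ and $Y(t)$, which are defined by block determinants. We give a short, self-contained proof (Theorem 3.3). It covers all $n$ and all $r$ allowed there, including the larger range mentioned in a footnote of [Kn1].

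Most of the original proof goes into finding every coefficient of both operators in closed form ([Kn1] Prop. 4.3). That takes column operations, a Schur complement with operator entries, a reduction by symmetry, and signed Vandermonde evaluations in three cases. The vanishing properties which the theorem needs are then read off from the result.

We show that this computation can be dropped altogether. In both matrices, exactly as they stand, the row belonging to $z_i$ has the form
$$
a_i\,\gamma_i(z_i+r)-b_i\,\gamma_{i+1}(z_i)\,T_i. \tag{1.1}
$$
Here $a_i,b_i$ are scalar functions, $T_i$ is a shift, and $\gamma_i$ is a vector of polynomials in one variable which depends only on the parity of $i$. Given (1.1), each unwanted term vanishes because a row is zero, two rows are proportional, or too many rows lie in a small subspace. The only determinant we evaluate is block triangular, and one argument serves for $X(t)$ and $Y(t)$.

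The general strategy of combining a degree bound with vanishing conditions is due to Knop and Sahi [KS], who treated fully symmetric polynomials. So are the expansion by rows and the use of zero and proportional rows ([KS] §4). The induction in Lemma 2.1 is a shortened form of the one in [KS] and [Kn1], which goes back to Sahi [Sa]. Lemma 3.1 is Knop's degree estimate, proved again here. Our contribution is the form (1.1), which makes the row argument available for the block matrices, and a dimension count for the shifts in the even variables alone. These shifts do not lower $|\lambda|_{\rm odd}$, a difficulty which is absent in the symmetric case.

Two other approaches should be mentioned. In [Kn2], Knop constructs commuting difference operators for all multiplicity free spaces. They are reached through a difference Euler operator and Pieri rules rather than through determinants. In the symmetric case, Shibukawa [Sh] derives the equations of [KS] from the binomial and Pieri formulas for Jack polynomials. We need none of these tools.

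The proof occupies sections 2 and 3. Section 4 is a by-product: parity may be replaced by residues modulo any $\ell\ge1$, and the theorems of [KS] and [Kn1] become the cases $\ell=1,2$ of a single statement.

## 2. Shifted semisymmetric functions

We work over a field $k$ of characteristic zero. Put $\overline n:=\lceil n/2\rceil$ and $\underline n:=\lfloor n/2\rfloor$. Let $W\subseteq S_n$ be the group of parity preserving permutations. We write $\mathcal P^W$ for its invariants in $k[z_1,\dots,z_n]$ and $\mathcal P^W_d$ for the invariants of degree $\le d$. Let $\Lambda$ be the set of integer sequences $\lambda_1\ge\dots\ge\lambda_n\ge0$, and let $\Lambda(d)$ be the subset where $|\lambda|_{\rm odd}\le d$. Our only assumption on $r\in k$ is
$$
p+2qr\ne0\quad\text{for all integers } p\ge1,\ 0\le q<n/2. \tag{2.1}
$$
It holds, for example, whenever $r\notin\mathbb Q_{<0}$.

**2.1. Lemma.** *The evaluation map $\mathcal P^W_d\to k^{\Lambda(d)}:f\mapsto (f(\rho+\mu))_\mu$ is bijective.*

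*Proof:* The elementary symmetric polynomials in the odd variables and in the even variables freely generate $\mathcal P^W$. Their degrees are $\lceil i/2\rceil$, $i=1,\dots,n$. Since $|\lambda|_{\rm odd}=\sum_i\lceil i/2\rceil(\lambda_i-\lambda_{i+1})$, where $\lambda_{n+1}:=0$, the two spaces have equal dimension.

We prove injectivity by induction on $n+d$, the cases $n=0$ and $d<0$ being trivial. Let $f$ be in the kernel. Then $f(z_1+r,\dots,z_{n-1}+r,0)$ is in the kernel for $n-1$ variables, so it is zero. Hence $f$ is divisible by $z_n$ and, by symmetry, by $e(z):=z_nz_{n-2}z_{n-4}\cdots$. Write
$$
f(z)=e(z)\,g(z-\delta),\qquad \delta:=(1,\dots,1),\quad g\in\mathcal P^W_{d-\overline n}.
$$
For $\nu\in\Lambda(d-\overline n)$ we have $\nu+\delta\in\Lambda(d)$, and $e(\rho+\nu+\delta)\neq0$ by (2.1). Thus $g(\rho+\nu)=0$ for all these $\nu$, and $g=0$ by induction. $\square$

**Definition:** For $\lambda\in\Lambda$ and $d:=|\lambda|_{\rm odd}$, let $R_\lambda$ be the element of $\mathcal P^W_d$ with $R_\lambda(\rho+\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda(d)$.

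The $R_\lambda$ with $\lambda\in\Lambda(d)$ form a basis of $\mathcal P^W_d$, since their matrix of values on $\rho+\Lambda(d)$ is unitriangular. Knop's $R_\lambda$ differs from ours by a scalar factor, which has no effect on eigenvalue equations.

## 3. Difference operators

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $k^n$ and $T_if(z):=f(z-\varepsilon_i)$. For $I\subseteq\{1,\dots,n\}$ put $\varepsilon_I:=\sum_{i\in I}\varepsilon_i$ and $T_I:=\prod_{i\in I}T_i$. Write $x_i:=z_{2i-1}$ and $y_i:=z_{2i}$, with shifts $T_{x,i}$ and $T_{y,i}$. Knop's matrices are
$$
\mathfrak X(t):=\begin{pmatrix}
(x_i+t)(x_i+r)^{\overline n-j}-x_i^{\overline n+1-j}T_{x,i}&-x_i^{\overline n-j}T_{x,i}\\[4pt]
(y_i+r)^{\underline n+1-j}-y_i^{\underline n+1-j}T_{y,i}&(y_i+r)^{\underline n-j}
\end{pmatrix}, \tag{3.1}
$$
$$
\mathfrak Y(t):=\begin{pmatrix}
(x_i+r)^{\overline n-j}&(x_i+r)^{\overline n-j}-x_i^{\overline n-j}T_{x,i}\\[4pt]
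-y_i^{\underline n+1-j}T_{y,i}&(y_i+t)(y_i+r)^{\underline n-j}-y_i^{\underline n+1-j}T_{y,i}
\end{pmatrix}. \tag{3.2}
$$
Each expression is the $(i,j)$-entry of a block, with $i$ and $j$ counted from $1$ within that block. The diagonal blocks have sizes $\overline n\times\overline n$ and $\underline n\times\underline n$. Each row involves only its own variable, so entries from different rows commute and we can form
$$
X(t):=\varphi^{-1}\det\mathfrak X(t),\qquad Y(t):=\varphi^{-1}\det\mathfrak Y(t),\qquad
\varphi:=\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j).
$$
Everything is polynomial in $t$, so we may regard $t$ as an element of $k$. From now on $M$ is either of the two matrices and $D:=\varphi^{-1}\det M$.

**3.1. Lemma.** *The operator $D$ maps $\mathcal P^W_d$ into itself.*

*Proof:* The group $W$ permutes the rows of $M$. So, for $f\in\mathcal P^W$, the polynomial $(\det M)f$ is alternating in the $x_i$ and in the $y_i$, and is therefore $\varphi$ times an invariant.

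Since $1-T_i$ lowers degrees, the top terms cancel in every entry which is written as a difference. Hence the entries raise degrees by at most
$$
\begin{pmatrix}\overline n-j&\overline n-j-s\\ \underline n-j+s&\underline n-j\end{pmatrix},
$$
where $s=0$ for $\mathfrak X(t)$ and $s=1$ for $\mathfrak Y(t)$. A term of the determinant has equally many factors from the two off-diagonal blocks, so $s$ drops out. The total is $\sum_{j=1}^{\overline n}(\overline n-j)+\sum_{j=1}^{\underline n}(\underline n-j)=\deg\varphi$. $\square$

Now we come to the main observation. Define row vectors of length $\overline n+\underline n$, divided like the columns of $M$, by
$$
\begin{array}{lll}
\text{for }\mathfrak X(t):&\gamma_{\rm odd}(u):=(u^{\overline n-j}\mid 0),&\gamma_{\rm even}(u):=(u^{\underline n+1-j}\mid u^{\underline n-j}),\\[4pt]
\text{for }\mathfrak Y(t):&\gamma_{\rm odd}(u):=(u^{\overline n-j}\mid u^{\overline n-j}),&\gamma_{\rm even}(u):=(0\mid u^{\underline n-j}).
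\end{array} \tag{3.3}
$$
Let $\gamma_i$ be $\gamma_{\rm odd}$ or $\gamma_{\rm even}$ according to the parity of $i$. Put $a_i:=z_i+t$ for odd $i$ in the case of $\mathfrak X(t)$ and for even $i$ in the case of $\mathfrak Y(t)$. Put $b_i:=z_i$ if $n-i$ is even. All other $a_i$ and $b_i$ are $1$. Then *the row of $M$ belonging to $z_i$ is*
$$
a_i\,\gamma_i(z_i+r)-b_i\,\gamma_{i+1}(z_i)\,T_i. \tag{3.4}
$$
Indeed, for odd $i$ the factor $b_i=z_i^{\overline n-\underline n}$ turns $\underline n$ into $\overline n$ in the exponents of $\gamma_{\rm even}$. For even $i$ the factor $b_i=z_i^{\underline n+1-\overline n}$ turns $\overline n$ into $\underline n+1$ in the exponents of $\gamma_{\rm odd}$. This gives (3.1) and (3.2).

By multilinearity, $\det M=\sum_Ic_I(z)T_I$. Here $c_I$ is the ordinary determinant whose $z_i$-row is
$$
a_i\,\gamma_i(z_i+r)\quad\text{if } i\notin I,\qquad\qquad -b_i\,\gamma_{i+1}(z_i)\quad\text{if } i\in I. \tag{3.5}
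$$
For $I=\emptyset$ the matrix is block triangular. Apart from the factors $a_i$, its diagonal blocks are the Vandermonde matrices of the $x_i+r$ and of the $y_i+r$. Thus
$$
c_\emptyset=a\varphi,\qquad\text{where } a(z):=a_1\cdots a_n. \tag{3.6}
$$
About the other coefficients we need only the following.

**3.2. Lemma.** *Let $I\ne\emptyset$ and $\mu\in\Lambda(d)$. Then $c_I(\rho+\mu)=0$ unless $\mu-\varepsilon_I\in\Lambda(d-1)$.*

*Proof:* If $\mu-\varepsilon_I$ is not a partition, then case 1 or case 2 below occurs. If it is a partition outside $\Lambda(d-1)$, then case 3 occurs. In each case the rows (3.5) are linearly dependent at $z=\rho+\mu$.

1. *$n\in I$ and $\mu_n=0$.* Then $b_n=z_n=0$, so the $z_n$-row is zero.
2. *$i\in I$, $i+1\notin I$ and $\mu_i=\mu_{i+1}$ for some $i<n$.* Then $z_i=z_{i+1}+r$, so the rows of $z_i$ and $z_{i+1}$ are both multiples of $\gamma_{i+1}(z_i)$.
3. *$I$ has no odd element.* Then the $\overline n+|I|$ rows with $i$ odd or $i\in I$ are multiples of values of $\gamma_{\rm odd}$. But $\gamma_{\rm odd}(u)$ has degree $<\overline n$ in $u$, so its values span a space of dimension at most $\overline n$. $\square$

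The main theorem of [Kn1] now follows.

**3.3. Theorem.** *Assume (2.1). Then, for every $\lambda\in\Lambda$,*
$$
X(t)R_\lambda=\prod_{i\ \rm odd}(t+\rho_i+\lambda_i)\cdot R_\lambda,\qquad
Y(t)R_\lambda=\prod_{i\ \rm even}(t+\rho_i+\lambda_i)\cdot R_\lambda.
$$

*Proof:* The claim is $DR_\lambda=a(\rho+\lambda)R_\lambda$. Put $d:=|\lambda|_{\rm odd}$. By Lemmas 3.1 and 2.1, it is enough to compare values at $\rho+\mu$ for $\mu\in\Lambda(d)$.

Let $r\neq0$. Then $\varphi(\rho+\mu)\ne0$, because its factors have the form $p+2qr$ with $p\ge0$ and $1\le q<n/2$. Since $R_\lambda$ vanishes on $\rho+\Lambda(d-1)$, Lemma 3.2 removes all terms with $I\ne\emptyset$. By (3.6) there remains
$$
(DR_\lambda)(\rho+\mu)=a(\rho+\mu)\,\delta_{\lambda\mu}=a(\rho+\lambda)R_\lambda(\rho+\mu).
$$

Finally, by Lemma 2.1 and Cramer's rule, the coefficients of $R_\lambda$ are rational functions of $r$ which are regular at $r=0$. The identity $(\det M)R_\lambda=a(\rho+\lambda)\varphi R_\lambda$ holds for $r=1,2,3,\dots$, hence also for $r=0$. $\square$

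**3.4. Corollary.** *The coefficients of the powers of $t$ in $X(t)$ and $Y(t)$ commute with each other as difference operators.*

*Proof:* They are diagonal in the basis $R_\lambda$, so any commutator $f\mapsto\sum_\nu g_\nu(z)f(z-\nu)$ annihilates $\mathcal P^W$. For generic $z$, the finitely many points $z-\nu$ lie in distinct $W$-orbits, so an invariant can take arbitrary values on them. Hence all $g_\nu$ are zero. $\square$

**Remark:** The product formulas for the $c_I$ in [Kn1] Prop. 4.3 were neither used nor reproved. They keep their role in the later parts of [Kn1], for instance in the Pieri formula.

## 4. Other periods

In this section $\ell\ge1$ is arbitrary and all congruences are modulo $\ell$. Let $W$ be the group of permutations preserving residue classes, and put $\varphi:=\prod_{i<j,\ i\equiv j}(z_i-z_j)$. Replace $|\lambda|_{\rm odd}$ by $\sum_{i\equiv1}\lambda_i$, and replace $2$ by $\ell$ in (2.1). Lemma 2.1 holds with the same proof: the generators now have degrees $\lceil i/\ell\rceil$, and $e=z_nz_{n-\ell}\cdots$ has degree $\lceil n/\ell\rceil$. This defines polynomials $R_\lambda$ for every $\ell$.

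Fix a residue class $\kappa$. Cut $\mathbb Z$ into intervals of $\ell$ consecutive integers whose right ends lie in $\kappa$. For $i\in\mathbb Z$ and $1\le j\le n$, let $h=h(i,j)$ be the integer congruent to $i$ in the interval containing $j$. With $m_h:=\lfloor (n-h)/\ell\rfloor$, define the $j$-th component of $\gamma_i$ by
$$
\gamma_i(u)_j:=\begin{cases}u^{m_h}&\text{if } h\le j,\\ 0&\text{otherwise.}\end{cases} \tag{4.1}
$$
Put $a_i:=z_i+t$ for $i\equiv\kappa$ and $b_i:=z_i$ for $i\equiv n$. All other $a_i$ and $b_i$ are $1$. Let $M$ be the matrix whose $i$-th row is (3.4), and let $D_\kappa(t):=\varphi^{-1}\det M$.

For $\ell=1$ this is the operator of [KS]. For $\ell=2$ we recover $X(t)$ and $Y(t)$ by listing the odd rows and columns first. We have not found the operators with $\ell\ge3$ in the literature, although $q$-difference operators on rings with this kind of symmetry occur in the theory of wreath Macdonald polynomials [OSW].

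**4.1. Theorem.** *For every class $\kappa$ and every $\lambda\in\Lambda$,*
$$
D_\kappa(t)R_\lambda=\prod_{i\equiv\kappa}(t+\rho_i+\lambda_i)\cdot R_\lambda.
$$

*Proof:* Section 3 used the explicit vectors (3.3) at three places only. We check these for (4.1).

*The degree bound.* Let $[P]$ be $1$ if $P$ is true and $0$ otherwise. We have $b_iz_i^{m_{h+1}}=z_i^{m_h}$. Moreover, $h(i+1,j)$ equals $h+1$ if $i\not\equiv\kappa$ and $h+1-\ell$ otherwise. So the $(i,j)$-entry of $M$ is
$$
\begin{array}{ll}
{[h\le j]}\,(z_i+r)^{m_h}-{[h<j]}\,z_i^{m_h}T_i&\text{if } i\not\equiv\kappa,\\[4pt]
{[h=j]}\,(z_i+t)(z_i+r)^{m_h}-z_i^{m_h+1}T_i&\text{if } i\equiv\kappa.
\end{array}
$$
It raises degrees by at most $m_h+[i\equiv\kappa]-[j\equiv\kappa]$. Number the intervals consecutively from left to right, and let $\beta(i)$ be the number of the one containing $i$. Then $m_h=m_i+\beta(i)-\beta(j)$. Thus, in each term of $\det M$, the bounds add up to $\sum_{i=1}^n m_i=\deg\varphi$.

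*Formula (3.6).* Group the row and column indices by their position within their interval. Then the matrix of $c_\emptyset$ is block triangular. The entries $a_i(z_i+r)^{m_j}$, $i\equiv j$, of the diagonal blocks give $c_\emptyset=a\varphi$.

*Case 3 of Lemma 3.2.* We must show $c_I=0$ when $I\ne\emptyset$ misses the class $1$. For $1\le h\le n$, let $v_h$ be the sum of those $\varepsilon_j$ with $h\le j\le n$ for which $j$ is in the interval of $h$. For a class $\sigma$, let $V_\sigma$ be the span of the $v_h$ with $h\equiv\sigma$. Its dimension is at most the number $n_\sigma$ of elements of $\{1,\dots,n\}$ in that class. The terms with $h\le0$ in (4.1) contribute only a multiple of $v_1$, so the values of $\gamma_\sigma$ lie in $V_\sigma+V_1$.

Let $p_\sigma$ be the number of elements of $I$ in the class $\sigma$. These numbers are not all equal, so $p_{\sigma-1}>p_\sigma$ for some $\sigma$. Then $\gamma_\sigma$ occurs in $n_\sigma-p_\sigma+p_{\sigma-1}>n_\sigma$ of the rows (3.5), and $\gamma_1$ occurs in at least $n_1$ of them. Whether or not $\sigma\equiv1$, more than $\dim(V_\sigma+V_1)$ rows lie in $V_\sigma+V_1$. Hence $c_I=0$. $\square$

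## 5. References

[Kn1] Knop, F.: Semisymmetric polynomials and the invariant theory of matrix vector pairs. *Represent. Theory* **5** (2001), 224–266. `math/9910060` (statements are cited by their numbers in the arXiv text)

[Kn2] Knop, F.: Construction of commuting difference operators for multiplicity free spaces. *Selecta Math. (N.S.)* **6** (2000), 443–470. `math/0006004`

[KS] Knop, F.; Sahi, S.: Difference equations and symmetric polynomials defined by their zeros. *Internat. Math. Res. Notices* (1996), no. 10, 473–486. `q-alg/9610017`

[OSW] Orr, D.; Shimozono, M.; Wen, J. J.: Wreath Macdonald operators. `arXiv:2211.03851`

[Sa] Sahi, S.: The spectrum of certain invariant differential operators associated to a Hermitian symmetric space. In: *Lie theory and geometry*. Progr. Math. **123**, Boston: Birkhäuser 1994, 569–576

[Sh] Shibukawa, G.: New Pieri type formulas for Jack polynomials and their applications to interpolation Jack polynomials. *SIGMA* **16** (2020), 118. `arXiv:2004.12875`
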